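# Tight Bounds for Blind Broadcasting in Radio Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A message is to be sent from one source to all nodes of a radio network with $n$ nodes, each within distance $D$ of the source. If $n$ is known, the randomized complexity of this task is $\Theta(D\log(2n/D)+\log^2 n)$ rounds. We study blind networks, whose nodes are anonymous and know nothing about $n$ or $D$. For undirected networks without collision detection we show that the same bound is achievable. For directed networks with collision detection we show that it is both achievable and necessary. These results remove factors of $(\log\log(n/D))^2$ and $\log\log\log(n/D)$ from bounds of Czumaj and Davies and settle their open problem in these two models. Directed networks without collision detection remain open.

## 1 Introduction

A radio network is a directed graph on $n$ nodes. It is *undirected* if all its arcs come in opposite pairs. One node $s$, the source, holds a message. Every node is reachable from $s$, and $D$ is the largest distance from $s$ to a node. Communication proceeds in synchronous rounds:

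- In each round, every node either transmits or listens.
- A listening node receives a transmission if exactly one of its in-neighbors transmits.
- If several in-neighbors transmit, there is a collision. With *collision detection* the listener can tell this from silence. Without it, it cannot.

The broadcast time is the first round by which all nodes have the message. An algorithm is *blind* if the nodes have no identifiers and no prior information about the network, not even a bound on $n$ or $D$. How much time does blindness cost?

Throughout, logarithms are to base 2 and
$$\Lambda=\log(2n/D).$$
Our main result is a blind algorithm for undirected networks without collision detection that finishes in $O(D\Lambda+\log^2n)$ rounds with high probability (Theorem 2.1). This is optimal even among algorithms that know $n$ and $D$. We obtain the same bound in directed networks with collision detection (Theorem 3.1), together with a matching lower bound (Theorem 4.1).

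### 1.1 Motivation and Background: Broadcasting Without Knowledge

Bar-Yehuda, Goldreich and Itai [BGI92] showed how to broadcast without collision detection in $O((D+\log n)\log n)$ rounds. Czumaj and Rytter [CR06] and Kowalski and Pelc [KP05] improved this to $O(D\Lambda+\log^2n)$. This matches the lower bounds $\Omega(\log^2n)$ of Alon, Bar-Noy, Linial and Peleg [ABLP91] and $\Omega(D\Lambda)$ of Kushilevitz and Mansour [KM98], which hold in undirected networks.

All these algorithms use the size of the network to decide which transmission probabilities to try. Devices deployed ad hoc need not have this information. Czumaj and Davies [CD18] therefore studied blind broadcasting. They obtained
$$O(D\Lambda\log^2\Lambda+\log^2n)$$
rounds without collision detection, and
$$O(D\Lambda\log\log\Lambda+\log^2n)$$
rounds in directed networks with collision detection (logarithms of $\Lambda$ are read as at least 1). They asked for both gaps to be closed, and whether the classical lower bound survives in the second model. To our knowledge their bounds have not been improved. Undirected networks with collision detection behave differently, since they admit time $O(D+\log^6n)$ [GHK13].

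The first algorithm of [CD18] fixes its transmission probabilities without any feedback from the network. We show that no algorithm of its type is optimal (Proposition 4.2). In our algorithm the source learns, from an unsuccessful attempt, which of its two guesses to increase.

Several ingredients are standard. Sweeping through the probabilities $1/2,1/4,\dots$ goes back to [BGI92]. Short sweeps combined with occasional smaller probabilities are used in [CR06, KP05]. Estimating a population by sampling at geometric rates is classical [GFL87], as are pipelined collection along a tree [BII93] and the use of a multi-source broadcast to compute an OR [BGI91].

### 1.2 Formalization

We use the model of [CD18]. Nodes have private random bits and may attach control information to their transmissions. Without collision detection, a node other than $s$ stays silent until it has received the source message. With collision detection, it may also transmit after detecting any activity. In both models the source message is indivisible and can be acquired only by receiving it. Nodes need not detect that the broadcast is complete.

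We assume that $n$ is sufficiently large. *With high probability* means with probability at least $1-1/n$. An event is *negligible* if its probability is $O(n^{-2})$.

For an integer $m\ge1$ put $x(m)=\lceil\log m\rceil+1$, so that $2m\le2^{x(m)}<4m$.

**Observation 1.1.** *If $m$ nodes transmit independently with probability $p=2^{-x(m)}$, then with probability at least $1/8$ exactly one of them transmits.*

Indeed, $mp\in(1/4,1/2]$ and $mp(1-p)^{m-1}\ge mp(1-mp)$.

We will add up waiting times with the following standard estimate.

**Lemma 1.2.** *Let $Y_1,Y_2,\dots$ be finitely many nonnegative random variables adapted to a filtration $(\mathcal F_i)$. Let $\mu_i$ be $\mathcal F_{i-1}$-measurable, with $0\le\mu_i\le\mu$ and $\sum_i\mu_i\le M$ for constants $\mu,M>0$. Suppose that*
$$\Pr(Y_i>j\mu_i\mid\mathcal F_{i-1})\le2^{-j}\quad\text{for all integers }j\ge1.$$
*Then $\Pr(\sum_iY_i>4M+4\mu z)\le e^{-z}$ for all $z\ge0$.*

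*Proof.* Conditionally on $\mathcal F_{i-1}$, the variable $Y_i$ is dominated by $\mu_iZ$, where $\Pr(Z=j)=2^{-j}$ for $j\ge1$. For $0\le\theta\le1/4$ we have $\mathbf E(e^{\theta Z})=e^\theta/(2-e^\theta)\le e^{4\theta}$. Taking $\theta=\mu_i/(4\mu)$ and conditioning successively gives
$$\mathbf E\exp\Big(\sum_i\frac{Y_i-4\mu_i}{4\mu}\Big)\le1 .$$
Now apply Markov's inequality. ∎

We call $\mu_i$ the *scale* of $Y_i$.

## 2 Upper bound for undirected networks

**Theorem 2.1.** *There is a blind algorithm that, in every undirected network without collision detection, completes broadcasting in $O(D\Lambda+\log^2n)$ rounds with high probability. During these rounds each transmission carries $O(\log n)$ control bits.*

### 2.1 Intuition

Suppose the source guesses $d$ for $D$ and $\lambda$ for $\Lambda$. Trying this pair takes $O(d\lambda)$ rounds. Trying all pairs with a given product is too expensive, so after a failure the source has to know which guess to double.

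If $d\ge D$ and the attempt fails, it must have been held up by large sets of competing transmitters. We show that it has then reached more than $d\,2^{\lambda/2}$ nodes. Such a count proves that $\lambda<2\log(n/d)$, so doubling $\lambda$ is affordable. The source therefore doubles $\lambda$ as long as many nodes are reached, and then moves on to the next $d$. The costs form geometric series in both parameters.

The difficulty is to count the nodes reached within $O(d\lambda)$ rounds. The count matters precisely when $\lambda$ is too small for ordinary communication to work at that speed. We give two methods.

If $D\ge\sqrt n$, sampled nodes send tokens to the source by running the broadcast backwards in time. Adjacent nodes were reached at almost the same time. Consequently, tokens on sufficiently shifted schedules never collide, however large the degrees are.

If $D<\sqrt n$, a much cruder count suffices and one alarm bit is enough. Any node whose degree could obstruct the alarm notices this and raises the alarm itself.

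### 2.2 Floods and trials

A *flood of width $\lambda$* runs on a set of participating nodes, some of which are initially *active*. It consists of blocks $b=1,2,\dots$ of $\lambda+1$ rounds each.

- In round $x\le\lambda$ of a block, each active node transmits with probability $2^{-x}$.
- In the last round of block $b$, each active node transmits with probability $2^{-r(b)}$. Here $r(b)=1+(j\bmod2^i)$ for $b=2^i(2j+1)$.
- An inactive participant that receives a transmission becomes active at the end of the current block.

All random choices are independent. The sequence $r$ has the following property.

$$\text{For every integer }y\ge1,\text{ any }8y^2\text{ consecutive blocks include one with }r(b)=y.\tag{1}$$

To see this, let $i=\lceil\log y\rceil$. Every $b\equiv2^i(2y-1)\pmod{2^{2i+1}}$ has $r(b)=y$, and $2^{2i+1}\le8y^2$.

**Lemma 2.2 (Main Lemma).** *Consider a flood of width $\lambda$, continued indefinitely. Fix its history up to the start of some block, and let $v_0,\dots,v_k$ be a path of participants with $v_0$ active. Each of the following holds with probability at least $1-n^{-4}$.*

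*(a) After $32(k+4\ln n)$ more blocks, $v_k$ is active or one of $v_1,\dots,v_k$ has more than $2^{\lambda-1}$ active neighbors.*

*(b) Suppose the path is a shortest path in the network, $\lambda\ge64$ and $N\ge1$. After $32k+4N2^{-\lambda/2}+O(\log^3n)$ more blocks, $v_k$ is active or more than $N$ nodes are active.*

*(c) If $k=1$, then $v_1$ is active after $O(\log^3n)$ more blocks.*

The implied constants are absolute. The proof is in Section 2.5.

A *trial* with parameters $(d,\lambda)$ has two parts.

1. A flood of width $\lambda$ runs for $100d$ blocks. All nodes participate, and only $s$ is initially active. Transmissions contain the source message, $d$, $\lambda$ and the round number within the trial. Let $I$ be the final set of active nodes.
2. The nodes of $I$ run a *test* of $O(d\lambda)$ rounds, which gives the source a verdict, *many* or *few*. Other nodes ignore the test.

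Afterwards all nodes except $s$ stay silent until the flood of another trial reaches them. The trial is *complete* if $I$ contains all nodes.

For $v\in I\setminus\{s\}$, let $\tau(v)$ be the round of part 1 in which $v$ first receives a transmission. Call the sender the *parent* of $v$, and put $\tau(s)=0$. Following parents leads from any node of $I$ to $s$ in at most $100d$ steps.

We define two algorithms, Deep and Shallow, with different tests and the same control loop:

> For $d=2,4,8,\dots$, run trials with $\lambda=\lambda_0,2\lambda_0,4\lambda_0,\dots$ until the verdict is *few*.

In Deep, $\lambda_0=64$. In Shallow, $\lambda_0=\log d+1$, and the inner loop also ends when $\lambda$ would exceed $d$.

### 2.3 Deep networks: Counting in reverse time

Fix a trial of Deep and put
$$N=d\,2^{\lambda/2},\qquad K=\lceil d^{1/4}\rceil,\qquad R=100d(\lambda+1),\qquad G=(\lambda+1)\lceil\sqrt d\,\rceil .$$
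A *slot* is a pair of integers $(y,j)$ with $N<2^y\le2d^2$ and $1\le j\le K$. Number the slots $\sigma=1,\dots,S$, where $S\le K(\log d+1)$. The test is as follows.

1. For each slot $(y,j)$, each node of $I$ independently creates a token for that slot with probability $2^{-y}$.
2. A node $v\ne s$ that holds a token for slot $\sigma$ transmits the number $\sigma$ in round $\sigma G+R-\tau(v)$ of the test.
3. A node of $I$ that receives $\sigma$ in round $t$ takes the token if and only if it transmitted in round $\sigma G+R-t$ of the flood.
4. The verdict is *many* if, for some $y$, the source ends up with tokens for at least $K/16$ of the slots $(y,j)$. Otherwise it is *few*.

Exactly one neighbor of $v$ transmitted in round $\tau(v)$ of the flood, namely its parent $u$. So only $u$ can take a token from $v$. Since $\tau(u)<\tau(v)$, the token arrives before $u$ has to forward it. The test takes at most $SG+R=O(d\lambda)$ rounds.

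**Lemma 2.3.** *Consider a trial of Deep.*

*(a) If $d\ge n^{1/3}$ and $N\ge100n$, the verdict* many *is negligible.*

*(b) If $d\ge\max\{D,\sqrt n\}$, the event that the trial is incomplete and has verdict* few *is negligible.*

*Proof.* (a) Given $I$, each slot has a token with probability at most $n2^{-y}<1/100$, independently of the other slots. By Hoeffding's inequality, the verdict is *many* with probability at most $(\log d+1)e^{-K/200}$. This is negligible.

(b) Apply Lemma 2.2(b) to a shortest path from $s$ to each node. The number of blocks required is at most $32d+4d+O(\log^3n)\le100d$. Hence, outside a negligible event, an incomplete trial has $|I|>N$.

Next apply Lemma 2.2(c) to each edge, starting when its first endpoint becomes active. Outside a negligible event,
$$|\tau(u)-\tau(v)|\le(\lambda+1)\cdot O(\log^3n)<G/2\quad\text{for all adjacent }u,v\in I.\tag{2}$$

Fix an outcome of the flood that satisfies (2) and $|I|>N$. We claim that a token reaches the source whenever it is the only token created for its slot $\sigma$.

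Suppose $v$ sends this token to its parent $u$. The transmission can fail only if some $w\ne v$ that equals $u$ or is adjacent to $u$ transmits in the same round. The earlier holders of this token have already transmitted it, so $w$ is sending a token for a slot $\sigma'\ne\sigma$. Equality of the two sending times gives
$$|\tau(w)-\tau(v)|=|\sigma'-\sigma|\,G\ge G.$$
But (2) gives $|\tau(w)-\tau(u)|+|\tau(u)-\tau(v)|<G$. This contradiction proves the claim.

Now let $y=x(|I|)$. Then $2^y>N$. Also $2^y\le2d^2$, because $|I|\le d^2$ and $d$ is a power of two. So the $K$ slots $(y,j)$ exist. By Observation 1.1, each of them independently has exactly one token with probability at least $1/8$. By the claim and Hoeffding's inequality, the verdict is *few* with probability at most $e^{-K/128}$, which is negligible. ∎

**Lemma 2.4.** *If $D\ge\sqrt n$, then Deep completes broadcasting in $O(D\Lambda)$ rounds with high probability.*

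*Proof.* Let $d^*$ be the power of two with $D\le d^*<2D$. If $\lambda\ge2\log d+2$, there are no slots and the verdict is *few*. So the inner loop always ends, after $O(d\log d)$ rounds. In particular, the values $d<n^{1/3}$ cost $O(n^{1/3}\log n)=O(D)$ rounds in total.

There are $O(\log^2n)$ possible trials with $d\le d^*$. With high probability, none of the negligible events of Lemma 2.3 occurs in any of them. Assume this.

For $n^{1/3}\le d\le d^*$, the inner loop then ends no later than at the first $\lambda\ge2\log(100n/d)$. It costs $O(d\log(100n/d))$ rounds. The sum over these $d$ is
$$O\Big(\sum_{i\ge0}\frac{d^*}{2^i}\Big(i+\log\frac{100n}{d^*}\Big)\Big)=O(D\Lambda).$$
The last trial with $d=d^*$ has verdict *few*, so it is complete by Lemma 2.3(b). ∎

### 2.4 Shallow networks: Raising an alarm

In a trial of Shallow we have $\log d+1\le\lambda\le d$. Put $N=2^{\lambda-1}$, so that $N\ge d$. The test is as follows.

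1. The nodes of $I$ perform $100d$ sweeps of $\lambda$ rounds each. In round $x$ of a sweep, each of them transmits with probability $2^{-x}$. A node of $I$ that receives nothing during these sweeps is *deaf*.
2. Each node of $I$ is *marked* independently with probability $d/N$.
3. The nodes of $I$ run a flood of width $2\lambda$ for $4000d$ blocks. The initially active nodes are those that are deaf or marked.
4. The verdict is *many* if $s$ is active at the end of this flood, and *few* otherwise.

This takes $O(d\lambda)$ rounds.

**Lemma 2.5.** *Consider a trial of Shallow with $d\le n$.*

*(a) If $\lambda\ge5\log n$, the verdict* many *is negligible.*

*(b) If $d\ge\max\{D,10\log n\}$, the event that the trial is incomplete and has verdict* few *is negligible.*

*Proof.* (a) The verdict *many* requires a marked or deaf node. A marked node exists with probability at most $nd/N\le2n^{-3}$.

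We have $I=\{s\}$ only if $s$ never transmits in the first flood, which has probability at most $2^{-100d}$. Otherwise each node of $I$ has $m$ neighbors in $I$ for some $1\le m<n$, and $x(m)\le\lambda$. In round $x(m)$ of a sweep it listens with probability at least $1/2$, and so receives with probability at least $1/16$. It is therefore deaf with probability at most $e^{-6d}$. Since $d\ge\lambda\ge5\log n$, a union bound proves (a).

(b) Apply Lemma 2.2(a) to a shortest path from $s$ to each node. Since $32(D+4\ln n)\le100d$, an incomplete trial has $|I|>N$, outside a negligible event. Fix an outcome of the first flood with $|I|>N$. The probability that no node is marked is at most $e^{-d}$.

Consider a node with $m>d\,2^\lambda$ neighbors in $I$. In each round of step 1, the transmission probability $p\le1/2$ satisfies $mp>d$. So the node receives with probability at most
$$mp(1-p)^{m-1}\le2mp\,e^{-mp}\le2d\,e^{-d}.$$
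Summing over all nodes and rounds gives at most $200nd^2\lambda e^{-d}$, which is negligible.

We may thus assume that some node is marked, and that every node of $I$ that is not deaf has at most $d\,2^\lambda\le2^{2\lambda-1}$ neighbors in $I$. Follow parents from a marked node to $s$, and let $v_0$ be the last node on this path that is marked or deaf. Write the rest of the path as $v_0,\dots,v_k=s$, where $k\le100d$.

The node $v_0$ is initially active in step 3. None of $v_1,\dots,v_k$ is deaf, so none of them can have more than $2^{2\lambda-1}$ active neighbors. We have $32(k+4\ln n)\le4000d$. By Lemma 2.2(a), applied with width $2\lambda$, the source becomes active outside a negligible event. ∎

**Lemma 2.6.** *If $D<\sqrt n$, then Shallow completes broadcasting in $O((D+\log n)\log n)$ rounds with high probability.*

*Proof.* Let $d^*$ be the smallest power of two that is at least $\max\{D,10\log n\}$. Then $d^*\le n$. With high probability, none of the negligible events of Lemma 2.5 occurs in the $O(\log^2n)$ possible trials with $d\le d^*$. Assume this.

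For these $d$ we have $\lambda_0<5\log n$. So the first term of $\lambda_0,2\lambda_0,\dots$ that is at least $5\log n$ is smaller than $10\log n$. By Lemma 2.5(a), the inner loop does not go beyond this term. The total cost is therefore $O(d^*\log n)$.

For $d=d^*$ this term is smaller than $d$, so the inner loop ends with the verdict *few*. By Lemma 2.5(b), its last trial is complete. ∎

*Proof of Theorem 2.1.* Run Deep in the odd rounds and Shallow in the even rounds, independently. One control bit tells a receiver to which algorithm a transmission belongs. If $D\ge\sqrt n$, use Lemma 2.4. If $D<\sqrt n$, then $\Lambda>\frac12\log n$, and we use Lemma 2.6. The remaining control information consists of a constant number of integers that are polynomially bounded in $n$. ∎

### 2.5 Proof of the Main Lemma (Lemma 2.2)

Consider the start of a block in which $v_k$ is inactive. Let $v_{i-1}$ be the last active node of the path, and let $m\ge1$ be the number of active neighbors of $v_i$. The *state* of the block is the pair $(i,y)$, where $y=\max\{\lambda,x(m)\}$.

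Active nodes stay active, so the state never decreases in lexicographic order. A *stage* is a maximal sequence of blocks with the same state. A stage ends, at the latest, with the block in which $v_i$ receives a transmission.

By Observation 1.1, a round with transmission probability $2^{-x(m)}$ reaches $v_i$ with probability at least $1/8$, whatever happened before. If $y=\lambda$, every block of the stage contains such a round. If $y>\lambda$, then $x(m)=y$ throughout the stage, and by (1) any $8y^2$ consecutive blocks contain such a round. Since $(7/8)^8<1/2$, the stage lengths satisfy the tail condition of Lemma 1.2 with scale
$$8\quad\text{if }y=\lambda,\qquad\qquad64y^2\quad\text{if }y>\lambda .$$
There are at most $k$ stages of the first kind, and every scale is at most $64x(n)^2$. We apply Lemma 1.2 with $z=4\ln n$, assigning length and scale 0 to all stages after we stop.

**(a)** Stop as soon as one of the two alternatives holds. Until then $m\le2^{\lambda-1}$, so all stages have $y=\lambda$. Take $M=8k$ and $\mu=8$.

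**(b)** Again stop as soon as one of the two alternatives holds. At most $N$ nodes are active during the blocks considered, and each of them is adjacent to at most three nodes of a shortest path. A stage $(i,y)$ with $y>\lambda$ requires $v_i$ to have more than $2^{y-2}$ active neighbors. For each $y>\lambda$ there are thus at most $12N2^{-y}$ such stages. The scales sum to at most
$$8k+768N\sum_{y>\lambda}y^22^{-y}=8k+768N(\lambda^2+4\lambda+6)2^{-\lambda}\le8k+N2^{-\lambda/2},$$
where the last step uses $\lambda\ge64$. Take this bound as $M$, and take $\mu=64x(n)^2$.

**(c)** There is at most one stage for each $y$. Take $M=8+64x(n)^3$ and $\mu=64x(n)^2$. ∎

## 3 Upper bound for directed networks with collision detection

**Theorem 3.1.** *There is a blind algorithm that, in every directed network with collision detection, completes broadcasting in $O(D\Lambda+\log^2n)$ rounds with high probability.*

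### 3.1 Intuition

In a directed network the source may get no feedback at all. However, as observed in [CD18], collision detection lets each node $v$ learn its distance $\delta(v)$ from $s$. This is a lower bound on $D$.

The in-neighbors of one node can have very different distances, and we want them to agree on a guess for $D$. In each round we offer a random set of powers of two, and each node rounds its distance up to an offered value. All nodes at distances between $i$ and $D$ then choose the right guess with probability $\Omega(\sqrt{i/D})$. The resulting slowdown is constant on average, since $\sum_{i\le D}\sqrt{D/i}=O(D)$.

### 3.2 The algorithm

Even rounds carry a beep wave, as in [CD18]. The source transmits in round 2. Every other node transmits once, two rounds after it first detects activity. The broadcast itself uses the odd rounds, starting with round 3. By induction on the distance, a node $v\ne s$ first detects activity in round $2\delta(v)$. The source message is sent with the current round number, so each node can compute $\delta(v)$ when it receives the message.

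From now on we count only the odd rounds. They are divided into phases with parameters $Q=2,4,8,\dots$. A phase has $CQ$ rounds, for a sufficiently large absolute constant $C$. At its start only $s$ is active, and a node becomes active on receiving a transmission of that phase. As in [CD18], the source draws the common random choices for the whole phase in advance and attaches them to the message.

Each round is independently of one of two kinds, with probability $1/2$ each.

- **Background round.** The source picks an integer $x\ge1$ with probability $1/(x(x+1))$. Each active node transmits with probability $2^{-x}$.
- **Guessing round.** The source picks a set $A$ that contains each power of two in $[\sqrt Q,Q]$ independently with probability $1/4$. For each $g\in A$ it picks $x_g$ uniformly from $\{1,\dots,Q/g\}$. An active node $v$ selects the smallest $g\in A$ with $g\ge\delta(v)$ and transmits with probability $2^{-x_g}$. If there is no such $g$, it stays silent.

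### 3.3 Proof of Theorem 3.1

Let $w$ be the smallest power of two with $w\ge2\Lambda$, and let $d$ be the smallest power of two with $d\ge\max\{D,w\}$. We analyze the phase with $Q=dw$. It ends after $O(Q)=O(D\Lambda+\log^2n)$ rounds. Note that $\sqrt Q\le d\le Q$.

Fix a shortest path $s=v_0,\dots,v_k$. Following [CR06], let $L_i$ be the set of nodes whose last out-neighbor among $v_1,\dots,v_k$ is $v_i$. These sets are disjoint. While $v_k$ is inactive, we say that we are in *stage $i$* if $i$ is the largest index for which $L_i$ contains an active node.

In stage $i$ the node $v_i$ is inactive, and all its active in-neighbors lie in $L_i$. Their number $m$ satisfies $1\le m\le|L_i|$. The stage ends at the latest when $v_i$ receives a transmission. Call the stage *light* if $x(|L_i|)\le w$, and *heavy* otherwise.

**Light stages.** Put $a_i=\max\{i-1,\sqrt Q\}$, so that $i/2\le a_i\le d$. Every in-neighbor $u$ of $v_i$ has $i-1\le\delta(u)\le d$. Hence all active in-neighbors select $g=d$ if $A$ contains $d$ and no number in $[a_i,d)$. That interval contains at most $\log(d/a_i)$ powers of two. So in a guessing round this event has probability at least
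$$\tfrac14\,(3/4)^{\log(d/a_i)}\ge\tfrac14\sqrt{a_i/d}.$$
Given this event, $x_d=x(m)$ with probability $1/w$. By Observation 1.1, each round ends the stage with probability at least $\sqrt{a_i/d}/(64w)$.

We can therefore use the scale $\mu_i=\lceil64w\sqrt{d/a_i}\,\rceil$ in Lemma 1.2. These scales satisfy
$$\sum_i\mu_i=O\Big(w\sum_{i\le d}\sqrt{d/i}\Big)=O(Q),\qquad\mu_i\le65w\,(d/w)^{1/4}=\frac{65Q}{d^{3/4}w^{1/4}}.$$
If $D<\sqrt n$, then $d\ge w>\log n+2$. Otherwise $d\ge\sqrt n$. In both cases $\mu_i=O(Q/\log n)$.

**Heavy stages.** If $D<\sqrt n$, then $w>x(n)$ and there are none. So assume $D\ge\sqrt n$, and let $y=x(|L_i|)>w$. Because of the background rounds, each round ends the stage with probability at least $1/(16y(y+1))$. We use the scale
$$\mu_i=16y(y+1)=O(\log^2n)=O(Q/\log n).$$
For each $y$, at most $4n2^{-y}$ indices $i$ have $x(|L_i|)=y$. The scales of the heavy stages thus sum to
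$$O\Big(n\sum_{y>w}y^22^{-y}\Big)=O(n2^{-w/2})=O(n2^{-\Lambda})=O(D).$$

Now apply Lemma 1.2 with $M=O(Q)$, $\mu=O(Q/\log n)$ and $z=2\ln n$. If $C$ is large enough, $v_k$ becomes active in this phase with probability at least $1-n^{-2}$. A union bound over all nodes completes the proof. ∎

## 4 Lower bounds

Theorem 2.1 is optimal by [ABLP91, KM98]. We now show that Theorem 3.1 is optimal too, and that the approach of [CD18] cannot yield Theorem 2.1.

Both proofs use the layered networks of [KM98]. A *chain* with exponents $x_1,\dots,x_k$ has nodes $s=c_0,c_1,\dots,c_k$ and layers $B_1,\dots,B_k$, where $|B_i|=2^{x_i}$. Every node of $B_i$ has an arc from $c_{i-1}$ and an arc to $c_i$.

Let $\phi(x,q)=2^xq(1-q)^{2^x-1}$ be the probability that exactly one of $2^x$ nodes transmits, if each does so independently with probability $q$. Then
$$\sum_{x\ge1}\phi(x,q)\le8\qquad\text{for all }q\in[0,1].\tag{3}$$
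Indeed, for $q>0$ and $u=q2^{x-1}$ we have $\phi(x,q)\le2ue^{-u}\le2\min\{u,1/u\}$, and $u$ doubles when $x$ increases by one.

**Theorem 4.1.** *Let $2\le D<n$. For every algorithm for anonymous directed networks with collision detection, even one that knows $n$ and $D$, there is a network with these parameters on which it needs $\Omega(D\Lambda+\log^2n)$ rounds with probability at least $1/2$.*

*Proof.* At least $D$ rounds are always needed, so we may assume $n\ge4D$. It suffices to prove each term separately.

Alon et al. [ABLP91] construct networks with at most $n/2$ nodes, all within distance 2 of the source, in which every broadcast schedule has length $\Omega(\log^2n)$. This holds even for schedules designed for the given network. Any successful execution with collision detection yields such a schedule, by deleting the transmissions of nodes that lack the source message. Attaching a directed path and some sinks to the source gives the required values of $n$ and $D$.

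For the other term, let $k=\lfloor D/2\rfloor$ and $h=\lfloor\log(n/D)\rfloor=\Omega(\Lambda)$. Take a chain whose exponents are independent and uniform in $\{1,\dots,h\}$. If $D$ is odd, append one node after $c_k$. This uses at most $2+D/2+n/2\le n$ nodes. Attach the remaining nodes to $s$ as sinks.

Condition on $x_1,\dots,x_{i-1}$ and on all random bits of the nodes preceding $B_i$. The network is acyclic, so this fixes the entire behavior of $c_{i-1}$, including the round $t_0$ in which it obtains the source message. The nodes of $B_i$ hear only $c_{i-1}$. In each round $t$ they therefore transmit independently, with a common probability $q_t$ that does not depend on $x_i$.

By (3), the node $c_i$ receives in any given round with probability at most $8/h$. So with conditional probability at least $1/2$ it does not obtain the message within $h/16$ rounds after $t_0$. With probability at least $1/2$ this happens for at least $k/2$ indices, and then broadcasting takes at least $kh/32$ rounds. By averaging, the same holds for some fixed choice of exponents. ∎

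Call an algorithm without collision detection *uniform* if it has the following form. The random bits of the source determine probabilities $q_1,q_2,\dots$ and a set of reset times, independently of the network. In round $t$, each active node transmits independently with probability $q_t$. A node becomes active when it receives a transmission, and at a reset all nodes except $s$ become inactive. The first algorithm of [CD18] is uniform. The next bound follows from a convergent-series argument of the kind used for search problems in [FKLS12].

**Proposition 4.2.** *Let $f$ be positive and nondecreasing. Suppose a uniform algorithm completes broadcasting in every undirected network within $Df(\lceil\Lambda\rceil)+O(\log^2n)$ rounds with probability at least $1/2$. Then $\sum_{x\ge1}1/f(x)<\infty$.*

In particular, uniform algorithms cannot even achieve $O(D\Lambda\log(2\Lambda)+\log^2n)$.

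*Proof.* Fix $X$ and let $T$ be large. For $1\le x\le X$, take the undirected chain with $k_x=\lfloor T/(4f(x+1))\rfloor$ layers, all with exponent $x$. It has $D=2k_x$ and $\Lambda\le x+1$, so its time bound is at most $T/2+O(\log^2T)\le T$. Hence the expected number of nodes $c_i$, $i\ge1$, reached by round $T$ is at least $k_x/2$.

The nodes of a layer are always all active or all inactive. So a new node $c_i$ is reached in round $t$ with probability at most $\mathbf E\,\phi(x,q_t)$, and at most one is reached per round. Summing over $t\le T$ and $x\le X$ and using (3) gives $\sum_{x\le X}k_x/2\le8T$. Letting $T\to\infty$ yields $\sum_{x\le X}1/f(x+1)\le64$ for every $X$. ∎

## 5 Open problems

1. Is blind broadcasting possible in $O(D\Lambda+\log^2n)$ rounds in directed networks without collision detection? Neither of our methods applies there. The first needs feedback to the source, and the second needs distances.

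2. Can the nodes of a blind undirected network also learn that the broadcast is complete, within the same time bound and with high probability?
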